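\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=1in, right=1in, top=1in, bottom=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Rm}{\mathcal{R}_m}
\newcommand{\orb}{\mathscr{S}}
\newcommand{\pa}{\partial}
\newcommand{\D}{\hat{\Delta}}
\newcommand{\Vp}{V_0^{(\perp)}}
\newcommand{\Vd}{V_0^{(\hat{\Delta})}}
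\newcommand{\W}{W^{\infty}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bz}{\bar{\zeta}}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ \emph{#1}}

\begin{document}

\title[Convergence to equilibrium for UFG diffusions]{Convergence to equilibrium for UFG diffusions: a short proof and the role of the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider degenerate diffusions on $\R^N$ which satisfy the UFG condition and the Obtuse Angle Condition. According to a theorem of Cass, Crisan, Dobson and Ottobre, the equilibrium reached by such a process is determined by the limit of a deterministic curve. We obtain this result by differentiating the semigroup along the curve. i) When the rank of the distribution generated by the noise does not drop at the limit point, we prove the theorem without either of its tightness assumptions and without its assumptions on the limit map. ii) The same argument proves the companion theorem on non-autonomous hypoelliptic SDEs, again without tightness. iii) When the rank drops, an explicit example in $\R^4$ shows that the theorem is false as stated. We prove that it holds, whatever the rank, if the deterministic flow converges locally uniformly.

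\smallskip\noindent
{\sc AMS Classification (MSC 2020).} 60H10, 35K10, 35B40, 47D07.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and scope of the paper}
Let $V_0,\dots,V_d$ be smooth vector fields on $\R^N$ and let $B^1,\dots,B^d$ be independent real Brownian motions. We study the Stratonovich equation
\begin{equation}\label{SDE}
dX_t=V_0(X_t)\,dt+\sqrt2\sum_{i=1}^dV_i(X_t)\circ dB^i_t .
\end{equation}
Writing $X_t^{(x)}$ for the solution started at $x$, its semigroup and generator are
\[
\cP_tf(x)=\E f(X_t^{(x)}),\qquad \cL=V_0+\sum_{i=1}^dV_i^2 .
\]
We do not assume H\"ormander's condition. We ask only that the commutators of the fields be finitely generated, which is known as the UFG condition. Its geometric consequences go back to Hermann \cite{Hermann} and Sussmann \cite{Sussmann}. Kusuoka and Stroock \cite{KS,Kusuoka} showed that it makes $\cP_tf$ smooth in the directions of $V_1,\dots,V_d$ and of the commutators. Crisan and Ottobre \cite{CO} then found a coercivity condition, the Obtuse Angle Condition, under which the derivatives in these directions decay exponentially in time.

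A diffusion of this kind may have many invariant measures, and one would like to know which of them attracts a given initial point. Cass, Crisan, Dobson and Ottobre address this in \cite[Theorem 7.9]{CCDO}, and for non-autonomous hypoelliptic SDEs in \cite[Theorems 6.5 and 6.6]{CCDO}; see also \cite{Dobson}.\footnote{Statement numbers, and all our comments on the statements, refer to the arXiv text of \cite{CCDO}.} Theirs is the only proof known to us. It conjugates $X_t$ to a time-inhomogeneous process, shows that the latter inherits the UFG and smoothing properties, and builds an evolution system of measures for it. The limit points of that system are then identified by the Prokhorov and Arzel\`a--Ascoli theorems and a diagonal argument, following Angiuli, Lorenzi and Lunardi \cite{ALL}. This paper has two aims.

\medskip
{\bf i)} We give a direct proof, which needs none of these steps and no result of \cite{CCDO}.

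\medskip
{\bf ii)} We show that the general theorem needs a correction in one degenerate situation, and we supply one.

\subsection{Main results}
Let $\D(x)$ be the space spanned at $x$ by $V_1,\dots,V_d$ and by the iterated commutators of $V_0,\dots,V_d$. Under the UFG condition $\R^N$ is partitioned into integral manifolds $S_x$ of $\D$, which we call \emph{leaves}; their dimension may vary. Split the drift into its components along $\D$ and orthogonal to $\D$,
\begin{equation}\label{split}
V_0=\Vd+\Vp .
\end{equation}
Suppose that the flow of $\Vp$ carries $S_{x_0}$, as $t\to\infty$, into a leaf $S_{\bx}$ on which $\Vp$ vanishes. Then \cite[Theorem 7.9]{CCDO} asserts that $X_t^{(x_0)}$ converges in law to an invariant measure which depends only on $S_{\bx}$. Its assumptions are listed in Hypothesis \ref{hyp} below. They include the exponential decay of the first and second derivatives of $\cP_tf$ along $\D$.

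Our proof rests on one identity. If $\gamma$ is the integral curve of $\Vp$ starting at $x_0$, then
\begin{equation}\label{identity}
\frac{d}{ds}\,\cP_{t-s}f(\gamma(s))=-\Big(\Vd+\sum_{i=1}^dV_i^2\Big)\cP_{t-s}f(\gamma(s)).
\end{equation}
Only derivatives along $\D$ appear on the right, and these are $O(e^{-\lambda(t-s)})$. Integrating over $[0,t-k]$ gives
\[
\cP_tf(x_0)=\cP_kf(\gamma(t-k))+O(e^{-\lambda k}).
\]
Letting first $t$ and then $k$ tend to infinity yields both the invariant measure and the convergence.

To bound the term $\Vd\cP_{t-s}f$ we use that the leaves through $\gamma(s)$ and through its limit have the same dimension. The outcome is as follows.
\begin{itemize}
\item If $\dim S_{x_0}=\dim S_{\bx}$, Theorem \ref{thm:general}(a) gives the conclusion of \cite[Theorem 7.9]{CCDO} from a strict subset of its hypotheses.
\item Theorem \ref{thm:nonaut} does the same for \cite[Theorems 6.5 and 6.6]{CCDO}, where the dimension is always constant.
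\item If the dimension drops, \cite[Theorem 7.9]{CCDO} is false as stated (Proposition \ref{prop:counter}). So in this case we do not prove the literal statement, and no proof of it exists. Theorem \ref{thm:general}(b) proves it under the additional assumption that the flow of $\Vp$ converges uniformly on compact subsets of $S_{x_0}$.
\end{itemize}

Several ingredients have precedents. The closest is the proof of \cite[Proposition 7.7]{CCDO}, which integrates $\pa_t\cP_tf=\cL\cP_tf$ at a zero of $\Vp$; this is \eqref{identity} for a constant curve. That $\pa_t-V_0$ is a good direction for $\cP_tf$ is part of the Kusuoka--Stroock theory. Differentiating $\cP_{t-s}f$ along an approximate dynamics is the classical way to estimate weak errors \cite{TT}, and it is combined with derivative decay in \cite{CDO}. Taking two limits in succession is familiar from asymptotically autonomous dynamics \cite{BH}. What we add is that the approximate dynamics can be taken to be the deterministic curve $\gamma$ itself.

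\subsection{Organisation of the paper}
Sections \ref{sec:notation} and \ref{sec:prelim} contain notation, background and standing assumptions. Section \ref{sec:qual} draws three consequences from the decay estimates. Section \ref{sec:nonaut} treats non-autonomous hypoelliptic SDEs. Section \ref{sec:general}, which does not depend on Section \ref{sec:nonaut}, contains the general theorem and the counterexample. Appendix \ref{app} proves a standard geometric lemma and verifies the counterexample.

\section{Notation}\label{sec:notation}
Vector fields are identified with first order differential operators, and $e^{tV}$ is the flow of $V$. Closures are taken in $\R^N$. We write $C_b$ for the bounded continuous functions on $\R^N$ and $C_c^\infty$ for the smooth functions with compact support. The law of $X_t^{(x)}$ is $p_t^x$. For a finite signed measure $\nu$ we put $\nu(f)=\int f\,d\nu$. Its total variation norm is
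\[
\|\nu\|=\sup\{|\nu(f)|: f\in C_c^\infty,\ \|f\|_\infty\le1\},
\]
and $|\nu(f)|\le\|\nu\|\,\|f\|_\infty$ for every bounded Borel function $f$. The positive constants $C$ and $\lambda$ may change from line to line. They never depend on $f$ or on the time variables.

\section{Preliminaries and assumptions}\label{sec:prelim}

\subsection{The UFG condition}
For words in the letters $0,\dots,d$ define $V_{[i]}=V_i$ and $V_{[\alpha*i]}=[V_{[\alpha]},V_i]$, where $*$ is concatenation. Let $\A_m$ be the set of non-empty words of length at most $m$, the letter $0$ counting twice, with the one-letter word $0$ excluded. Put $\Rm=\{V_{[\alpha]}:\alpha\in\A_m\}$.

\begin{definition}
The \emph{UFG condition} holds if, for some $m$,
\[
V_{[\alpha*i]}=\sum_{\beta\in\A_m}\varphi_{\alpha*i,\beta}\,V_{[\beta]}\qquad(\alpha\in\A_m,\ 0\le i\le d),
\]
where the coefficients are smooth and bounded, as are all their partial derivatives and all their iterated derivatives along fields of $\Rm$.
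\end{definition}

By the Leibniz and Jacobi identities, the commutator of any two fields of $\Rm\cup\{V_0\}$ is then a combination of the fields of $\Rm$ with smooth coefficients. In particular $\D=\operatorname{span}\Rm$. We also set $\D_0=\operatorname{span}(\Rm\cup\{V_0\})$.

\subsection{Obtuse Angle Condition}
The first order Obtuse Angle Condition of \cite{CO} requires that, for some $\lambda_0>0$ and all smooth $f$,
\begin{equation}\label{OAC}
(Hf)\,([H,V_0]f)\le-\lambda_0|Hf|^2
\end{equation}
for every $H\in\Rm$. The second order condition \cite[Lemma 3.5]{CCDO} requires \eqref{OAC} for certain products $H=V_{[\alpha]}V_{[\beta]}$. In \cite[Hypothesis 3.16]{CCDO} these conditions are \emph{defined} to include that $\lambda_0$ is large enough for the following estimates to hold. For each compact $K\subset\R^N$ there are $C,\lambda>0$ such that, for $f\in C_b$, $t\ge1$ and $\alpha,\beta\in\A_m$,
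\begin{align}
\sup_K|V_{[\alpha]}\cP_tf|&\le Ce^{-\lambda t}\|f\|_\infty &&\text{(first order condition)},\label{D1}\\
\sup_K|V_{[\alpha]}V_{[\beta]}\cP_tf|&\le Ce^{-\lambda t}\|f\|_\infty&&\text{(second order condition)}.\label{D2}
\end{align}
These estimates are therefore hypotheses of the theorems we are to prove. They are all that we use of the Obtuse Angle Condition.

\subsection{Geometry}
The \emph{orbit} of $x$ under a family of vector fields consists of the points reached from $x$ by following finitely many of their integral curves, forwards or backwards. We use two classical results.

\begin{theorem}[Hermann \cite{Hermann}; see also \cite{Sussmann}]\label{thm:hermann}
Consider finitely many smooth vector fields whose pairwise commutators are combinations of the same fields with smooth coefficients. Each of their orbits is a connected immersed submanifold, whose tangent space at every point is the span of the fields.
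\end{theorem}

\begin{theorem}[Stroock and Varadhan \cite{SV}]\label{thm:support}
Let $V_0,\dots,V_d$ be smooth with compact support. On any bounded time interval, the path of $X^{(x)}$ lies almost surely in the uniform closure of the set of solutions of $\dot y=V_0(y)+\sum_ih_i(t)V_i(y)$, $y(0)=x$, with $h_1,\dots,h_d$ piecewise constant.
\end{theorem}

Under the UFG condition Theorem \ref{thm:hermann} applies to $\Rm$, whose orbits are the leaves $S_x$. It also applies to $\Rm\cup\{V_0\}$, whose orbits we denote by $\orb_x$. The following facts are standard (compare \cite[Section 4]{CCDO}); a proof is in Appendix \ref{app:geom}.

\begin{lemma}\label{lem:geom}
Assume the UFG condition.
\begin{enumerate}[\rm i)]
\item The rank of $\D$ is constant on each $\orb_x$.
\item An integral curve of a locally Lipschitz field with values in $\D_0$ stays in one orbit $\orb_x$.
\item If $\Vp(\bx)=0$, then $S_{\bx}=\orb_{\bx}$ and $X_t^{(\bx)}\in\overline{S_{\bx}}$ almost surely.
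\end{enumerate}
\end{lemma}

\subsection{Assumptions}
We adopt the standing conventions of \cite{CCDO}.

\begin{hypothesis}\label{SA}\leavevmode
\begin{enumerate}[label=\textbf{[SA.\arabic*]}]
\item The fields $V_0,\dots,V_d$ are smooth, with bounded derivatives of every positive order. The smooth fields that we form from them, namely those of $\Rm$ and the It\^o drift of \eqref{SDE}, are globally Lipschitz.
\item The manifold topology of each $\orb_x$ is the one induced by $\R^N$.
\item The first and second order Obtuse Angle Conditions include \eqref{D1} and \eqref{D2}, respectively.
\end{enumerate}
\end{hypothesis}

We use two textbook consequences of [SA.1]; see \cite[Chapter 5]{Friedman}. First, $\cP_t$ maps $C_b$ into itself. Second, for $f\in C_c^\infty$ the function $\cP_tf(x)$ is $C^1$ in $t$ and $C^2$ in $x$, with jointly continuous derivatives, and $\pa_t\cP_tf=\cL\cP_tf$.

\section{Qualitative results}\label{sec:qual}
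In this section we assume the UFG condition and \eqref{D1}. The first lemma is where the rank enters.

\begin{lemma}\label{lem:proj}
Let $\D$ have constant rank on a compact set $K$. Let $V$ be a continuous vector field and $V^{(\D)}$ its orthogonal projection on $\D$. Then $\sup_K|V^{(\D)}\cP_tf|\le Ce^{-\lambda t}\|f\|_\infty$ for $f\in C_c^\infty$ and $t\ge1$.
\end{lemma}

\begin{proof}
Let $\Sigma(x)$ be the matrix with columns $V_{[\alpha]}(x)$, $\alpha\in\A_m$, and let $\Sigma^+$ be its Moore--Penrose inverse. Then $V^{(\D)}=\sum_\alpha c_\alpha V_{[\alpha]}$ with $c=\Sigma^+V$. The map $\Sigma\mapsto\Sigma^+$ is continuous on matrices of a fixed rank, so $c$ is bounded on $K$. Now apply \eqref{D1}.
\end{proof}

The second lemma integrates \eqref{D1} along a leaf, as is done in \cite[Lemma 5.9]{CCDO}.

\begin{lemma}\label{lem:leaf}
Let $\Vp(\bx)=0$ and let $K\subset S_{\bx}$ be compact. Then $\|p_t^y-p_t^{\bx}\|\le Ce^{-\lambda t}$ for $y\in K$ and $t\ge1$.
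\end{lemma}

\begin{proof}
Each $y\in K$ is joined to $\bx$ by finitely many integral curves of fields of $\Rm$. Choose $V_{[\alpha_1]},\dots,V_{[\alpha_n]}$ forming a basis of $\D(y)$. The points $e^{t_1V_{[\alpha_1]}}\cdots e^{t_nV_{[\alpha_n]}}y$, $|t_j|<1$, cover a neighbourhood of $y$ in $S_{\bx}=\orb_{\bx}$. By [SA.2], finitely many such neighbourhoods cover $K$. Hence all points of $K$ are joined to $\bx$ by piecewise integral curves of bounded total duration, lying in one compact set. Integrate \eqref{D1} along them.
\end{proof}

\begin{definition}
A curve $\gamma:[0,\infty)\to\R^N$ is \emph{tracking} if there are $C,\lambda>0$ such that
\begin{equation}\label{track}
\big\|p_t^{\gamma(0)}-p_k^{\gamma(t-k)}\big\|\le Ce^{-\lambda k}\qquad\text{for all real }1\le k\le t .
\end{equation}
\end{definition}

\begin{prop}\label{prop:track}
Let $\gamma$ be tracking and suppose that $\gamma(t)\to y$ as $t\to\infty$. There is an invariant probability measure $\mu_y$ such that $\|p_k^y-\mu_y\|\le Ce^{-\lambda k}$ for $k\ge1$, and $\cP_tf(\gamma(0))\to\mu_y(f)$ for all $f\in C_b$.
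\end{prop}

\begin{proof}
Let $f\in C_b$ with $\|f\|_\infty\le1$. Since $\cP_kf$ is continuous, \eqref{track} gives
\begin{equation}\label{limsup}
\limsup_{t\to\infty}|\cP_tf(\gamma(0))-\cP_kf(y)|\le Ce^{-\lambda k}.
\end{equation}
Using this for two values $k,l$ we get $\|p_k^y-p_l^y\|\le C(e^{-\lambda k}+e^{-\lambda l})$. So $p_k^y$ converges in total variation, at the stated rate, to a probability measure $\mu_y$. It is invariant because $\mu_y(\cP_sf)=\lim_k\cP_{k+s}f(y)=\mu_y(f)$. Finally let $k\to\infty$ in \eqref{limsup}.
\end{proof}

\section{Long-time behaviour: non-autonomous hypoelliptic diffusions}\label{sec:nonaut}
Here $N=n+1$, $x=(z,\zeta)\in\R^n\times\R$, $V_0=(U_0,W_0(\zeta))$ and $V_i=(U_i,0)$ for $i\ge1$. Equation \eqref{SDE} becomes
\begin{equation}\label{ODESDE}
dZ_t=U_0(Z_t,\zeta_t)\,dt+\sqrt2\sum_{i=1}^dU_i(Z_t,\zeta_t)\circ dB^i_t,\qquad d\zeta_t=W_0(\zeta_t)\,dt .
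\end{equation}
If $W_0(\bz)=0$, the \emph{frozen equation} is the equation for $Z_t$ with $\zeta_t\equiv\bz$. Only the first order condition is assumed in this setting. An integration by parts will take the place of \eqref{D2}.

\begin{theorem}\label{thm:nonaut}
Assume the UFG condition and the first order Obtuse Angle Condition, and suppose that $\D(x)=\R^n\times\{0\}$ for all $x$. Let $W_0(\bz)=0$. Then the frozen equation has a unique invariant measure $\bar\mu$, and
\[
\cP_tf(z,\zeta)\to(\bar\mu\otimes\delta_{\bz})(f)\ \text{ for all }f\in C_b
\quad\Longleftrightarrow\quad e^{tW_0}\zeta\to\bz .
\]
\end{theorem}

\begin{proof}
Fix $(z,\zeta)$ such that $\zeta_s=e^{sW_0}\zeta\to\bz$.

\step{Step 1: the curve $s\mapsto(z,\zeta_s)$ is tracking.}
Take a smooth probability density $\chi$ on $\R^n$, supported in a closed ball $\mathbb B$ which contains $z$. Let $f\in C_c^\infty$ with $\|f\|_\infty\le1$. Lemma \ref{lem:proj}, applied to the coordinate fields, gives
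\begin{equation}\label{gradz}
|\nabla_z\cP_tf(y,\zeta_s)|\le Ce^{-\lambda t}\qquad(y\in\mathbb B,\ s\ge0,\ t\ge1).
\end{equation}
For $0\le s\le t-1$ put $u=\cP_{t-s}f$ and $a(s)=\int u(y,\zeta_s)\chi(y)\,dy$. The derivatives in $\zeta$ cancel in $a'(s)$, and
\[
a'(s)=-\int\chi\Big(U_0u+\sum_iU_i^2u\Big)dy=-\int\Big(\chi\,U_0u-\sum_i\operatorname{div}_y(\chi U_i)\,U_iu\Big)dy ,
\]
with everything evaluated at $(y,\zeta_s)$. By \eqref{gradz}, both $|a'(s)|$ and $|a(s)-\cP_{t-s}f(z,\zeta_s)|$ are at most $Ce^{-\lambda(t-s)}$. Integrating over $[0,t-k]$ gives \eqref{track}.

\step{Step 2: conclusion.}
By Proposition \ref{prop:track}, $p_t^{(z,\zeta)}$ and $p_t^{(z,\bz)}$ converge weakly to the same invariant measure. This measure does not depend on $z$, by \eqref{gradz} with $\zeta=\bz$. It is carried by $\R^n\times\{\bz\}$, so it has the form $\bar\mu\otimes\delta_{\bz}$. Thus the frozen equation converges in law to $\bar\mu$ from every point, and has no other invariant measure. The reverse implication holds because $\zeta_t$ is deterministic.
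\end{proof}

\begin{note}
Theorem \ref{thm:nonaut} is \cite[Theorem 6.6]{CCDO} with the tightness assumption removed. The two-parameter semigroup of $Z_t$ is $Q_{s,t}g(z)=\cP_{t-s}f(z,\zeta_s)$, where $f(z,\zeta)=g(z)$. Hence $Q_{s,t}g(z)\to\bar\mu(g)$ for all $s\ge0$, all $z$ and all bounded continuous $g$ whenever $\zeta_t\to\bz$. This is \cite[Theorem 6.5]{CCDO}.
\end{note}

\section{Long-time behaviour: general case}\label{sec:general}

\subsection{Convergence to equilibria}
Put $\W(x)=\lim_{t\to\infty}e^{t\Vp}x$ whenever the limit exists, and
\[
\cI_0(\bx)=\{x:\ \W\text{ is defined on }S_x\text{ and }\W(S_x)\subseteq S_{\bx}\}.
\]
For comparison we list all the assumptions of \cite[Hypothesis 7.5]{CCDO}, with the same labels.

\begin{hypothesis}\label{hyp}\leavevmode
\begin{enumerate}[label=\textbf{[A.\arabic*]}]
\item The UFG condition holds.
\item $\Vp$ is globally Lipschitz.
\item For each $x$, the family $\{p_t^x\}_{t\ge0}$ is tight.
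\item For each $z\in S_{x_0}$ and $\varepsilon>0$ there is a compact $K\subset S_{x_0}$ such that $\cZ_t:=e^{-t\Vp}X_t^{(z)}$ satisfies $\mathbb P(\cZ_t\in K)\ge1-\varepsilon$ for all $t\ge0$.
\item The first and second order Obtuse Angle Conditions hold.
\item $\W(x_0)$ exists and is a zero of $\Vp$.
\item There is a leaf $S_{\bx}$, on which $\Vp$ vanishes, such that $\W$ is defined and continuous on $\overline{S_{x_0}}\cup\orb_{x_0}\cup S_{\bx}$ and $\W(S_{x_0})\subseteq S_{\bx}$.
\end{enumerate}
\end{hypothesis}

Under Hypothesis \ref{hyp}, \cite[Theorem 7.9]{CCDO} states that for each zero $\bx$ of $\Vp$ there is an invariant measure $\mu$, supported on $\overline{S_{\bx}}$, with $\cP_tf(x_0)\to\mu(f)$ for all $x_0\in\cI_0(\bx)$ and $f\in C_b$. We prove the following.

\begin{theorem}\label{thm:general}
Assume {\rm[A.1]}, {\rm[A.2]} and {\rm[A.5]}, and let $\Vp(\bx)=0$. There is an invariant probability measure $\mu$, supported on $\overline{S_{\bx}}$, such that for every compact $K\subset S_{\bx}$
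\begin{equation}\label{onleaf}
\sup_{y\in K}\|p_t^y-\mu\|\le Ce^{-\lambda t}\qquad(t\ge1).
\end{equation}
Moreover, $\cP_tf(x_0)\to\mu(f)$ for all $f\in C_b$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $\W(x_0)$ exists and belongs to $S_{\bx}$, and $\dim S_{x_0}=\dim S_{\bx}$;
\item $x_0\in\cI_0(\bx)$, {\rm[A.4]} holds, and $e^{t\Vp}\to\W$ uniformly on compact subsets of $S_{x_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\leavevmode
\step{Step 1: a tracking criterion.}
Let $\gamma:[0,\infty)\to\R^N$ be an integral curve of $\Vp$, contained in a compact set on which $\D$ has constant rank. We claim that $\gamma$ is tracking. Let $f\in C_c^\infty$ with $\|f\|_\infty\le1$. By the chain rule and the Kolmogorov equation,
\[
\frac{d}{ds}\,\cP_{t-s}f(\gamma(s))=(\Vp-\cL)\cP_{t-s}f(\gamma(s))=-\Big(\Vd+\sum_{i=1}^dV_i^2\Big)\cP_{t-s}f(\gamma(s)).
\]
For $s\le t-1$ this is at most $Ce^{-\lambda(t-s)}$ in absolute value, by Lemma \ref{lem:proj} and \eqref{D2}. Integrating over $[0,t-k]$ gives \eqref{track}.

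\step{Step 2: the measure.}
Step 1 applies to the constant curve at $\bx$. Let $\mu=\mu_{\bx}$ be the invariant measure given by Proposition \ref{prop:track}. It is supported on $\overline{S_{\bx}}$ by Lemma \ref{lem:geom} iii), and \eqref{onleaf} follows from Lemma \ref{lem:leaf}.

\step{Step 3: case {\rm(a)}.}
Let $\gamma(t)=e^{t\Vp}x_0$ and $y=\W(x_0)$. By Lemma \ref{lem:geom} i) and ii), the rank of $\D$ along $\gamma$ is $\dim S_{x_0}$. At $y$ it is $\dim S_{\bx}$. So the rank is constant on the compact set $\gamma([0,\infty))\cup\{y\}$, and $\gamma$ is tracking. Proposition \ref{prop:track} gives $\cP_tf(x_0)\to\mu_y(f)$, and $\mu_y=\mu$ by \eqref{onleaf}.

\step{Step 4: case {\rm(b)}.}
Let $f\in C_b$ with $\|f\|_\infty\le1$, let $\varepsilon>0$, and take $K$ from [A.4] with $z=x_0$. By the Markov property $\cP_{t+k}f(x_0)=\E\big[\cP_kf(e^{t\Vp}\cZ_t)\big]$, so
\[
|\cP_{t+k}f(x_0)-\mu(f)|\le2\varepsilon+\sup_{z\in K}\big|\cP_kf(e^{t\Vp}z)-\mu(f)\big| .
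\]
By uniform convergence, $\W(K)$ is a compact subset of $S_{\bx}$. Since $\cP_kf$ is continuous, the supremum tends, as $t\to\infty$, to $\sup_{y\in\W(K)}|\cP_kf(y)-\mu(f)|$. This is at most $Ce^{-\lambda k}$ by \eqref{onleaf}. Let $k\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{note}
Assumption [A.3] is never used. Case (a) also dispenses with [A.4] and [A.7], and involves only the single trajectory of $\Vp$ through $x_0$. It covers every $x_0\in\cI_0(\bx)$ whose leaf has the dimension of $S_{\bx}$. The uniformity in case (b) is close to what \cite{CCDO} uses implicitly: the proof of Lemma B.5 there treats the forward orbit of a compact subset of $S_{x_0}$ as compact, which does not follow from pointwise convergence to a continuous limit.
\end{note}

\subsection{What can happen when the rank drops}
In the next example the diffusion equilibrates on a circle with one point removed, while the flow of $\Vp$ sweeps every trajectory into the missing point. The dynamics on the circle is that of \cite[Example 7.10]{CCDO}.

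\begin{example}\label{ex:counter}
Write the points of $\R^4=\mathbb C^2$ as $(re^{i\theta},\sqrt q\,e^{i\varphi})$, and let $M=\{r=1,\ 0<q\le\frac1{10}\}$. Choose smooth cut-off functions with values in $[0,1]$ as follows. The function $b(r)$ vanishes near $0$ and equals $1$ for $r\ge\frac14$. The functions $\psi(r,q)$ and $\eta(r,q)$ have compact support in $\{\frac12<r<2,\ q<1\}$, with $\psi=1$ on $M$ and $\eta=1$ near the support of $\psi$. Put
\begin{align*}
A&=\cos\theta-1+q\sin\theta, & \omega&=1-q^4(1-\cos\theta),\\
E&=\pa_\theta+\eta A\,\pa_\varphi, & Y&=\tfrac12(1-b)r^3\pa_r+\psi\,(\omega\,\pa_\varphi-q^4\pa_q),
\end{align*}
and take $d=1$,
\[
V_1=e^{1-1/r^2}(1-\cos\theta)\,E,\qquad V_0=b\sin\theta\,E+Y .
\]
Finally let $\bx=(1,0)$ and $x_0=(-1,10^{-1/2})$, as points of $\mathbb C^2$.
\end{example}

\begin{prop}\label{prop:counter}
Example \ref{ex:counter} satisfies Hypotheses \ref{SA} and \ref{hyp}, the field $\Vp$ is smooth, $x_0\in\cI_0(\bx)$ and $S_{\bx}=\{\bx\}$. However, $X_t^{(x_0)}$ does not converge in law to $\delta_{\bx}$.
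\end{prop}

The proof is in Appendix \ref{app:counter}. Since $\delta_{\bx}$ is the only probability measure on $\overline{S_{\bx}}$, this contradicts \cite[Theorem 7.9]{CCDO}. The step which fails is the claim, in the proof of \cite[Lemma B.8]{CCDO}, that limit points of $p_t^{x_0}$ are supported on $\overline{S_{\bx}}$. It is tested there against functions which are constant on the closure of each leaf. In the example such functions cannot separate $\bx$ from the rest of the circle $\{r=1,\ q=0\}$.

\appendix

\section{Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:geom}}\label{app:geom}
i) Let $V\in\Rm\cup\{V_0\}$ and write $[V,V_{[\alpha]}]=\sum_\beta a_{\alpha\beta}V_{[\beta]}$. The vectors
\[
\xi_\alpha(t)=(De^{tV}(x))^{-1}V_{[\alpha]}(e^{tV}x)
\]
solve the linear system $\dot\xi_\alpha=\sum_\beta a_{\alpha\beta}(e^{tV}x)\,\xi_\beta$, so their span does not depend on $t$. Hence the flow of $V$ preserves the rank of $\D$.

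ii) By Theorem \ref{thm:hermann} the field is tangent to every orbit. So through each point it has a local integral curve inside the orbit of that point. By uniqueness, the orbit is locally constant along any integral curve, and hence constant.

iii) The distributions $\D\subseteq\D_0$ have constant rank on $\orb_{\bx}$ and agree at $\bx$, so they agree on $\orb_{\bx}$. The leaves are therefore open in the connected manifold $\orb_{\bx}$, which gives $S_{\bx}=\orb_{\bx}$. Now multiply $V_0,\dots,V_d$ by a cut-off function equal to $1$ on a large ball. By ii), the controlled paths of Theorem \ref{thm:support} starting at $\bx$ stay in $\orb_{\bx}$. Hence $X^{(\bx)}$ stays in $\overline{S_{\bx}}$ until it leaves the ball. Let the radius tend to infinity. \qed

\subsection{Proof of Proposition \ref{prop:counter}}\label{app:counter}
The fields $\pa_\theta$, $\pa_\varphi$, $r\pa_r$ and $q\pa_q$ are linear and mutually orthogonal, with $|\pa_\theta|^2=r^2$ and $|\pa_\varphi|^2=q$. The cut-offs and the flat factor $e^{1-1/r^2}$ make $V_0$, $V_1$ and $Y$ smooth. Outside a compact set, $V_0$, $V_1$ and the It\^o drift depend only on $(r,\theta)$, and their derivatives of order $j$ are $O((1+r)^{1-j})$. So [SA.1] holds.

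\step{Step 1: {\rm[A.1]} and {\rm[A.5]}.}
The radial part of $Y$ is supported where $E=\pa_\theta$. Near the support of $\psi$ we have $E\psi=0$ and
\[
[E,\ \omega\pa_\varphi-q^4\pa_q]=(\pa_\theta\omega+q^4\pa_qA)\,\pa_\varphi=0 .
\]
Hence $[E,Y]=0$. It follows that $[V_1,b\sin\theta\,E]=-bV_1$ and $[V_1,Y]=-(1-b)V_1$, so that
\[
[V_1,V_0]=-V_1,\qquad [V_1^2,V_0]=-2V_1^2 .
\]
This gives the UFG condition with $m=1$, and \eqref{OAC} at both orders. It also gives $e^{tV_0}e^{aV_1}=e^{ae^{-t}V_1}e^{tV_0}$. Therefore $X_t^{(x)}=e^{G_tV_1}e^{tV_0}x$, where $dG_t=-G_t\,dt+\sqrt2\,dB_t$ and $G_0=0$. Consequently
\[
\cP_tf(e^{aV_1}x)=\E f\big(e^{(G_t+ae^{-t})V_1}e^{tV_0}x\big),\qquad G_t\sim\mathcal N(0,1-e^{-2t}).
\]
Differentiating the Gaussian density in $a$ proves \eqref{D1} and \eqref{D2}.

\step{Step 2: {\rm[A.2]}.}
We claim that
\begin{equation}\label{Vperp}
\Vp=Y-\frac{\psi\,\omega\,qA}{r^2+qA^2}\,E .
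\end{equation}
Where $V_1\neq0$ we have $\D=\R E$, and the fraction equals $Y\cdot E/|E|^2$. Where $V_1=0$, that is where $r=0$ or $\theta=0$, we have $\Vp=V_0=Y$ and $\psi A=0$. So \eqref{Vperp} holds everywhere, and $\Vp$ is smooth and globally Lipschitz.

\step{Step 3: {\rm[SA.2]} and {\rm[A.3]}.}
The field $E$ preserves $r$ and $q$, with $E\theta=1$, while $Y\theta=0$. The fields $V_0-Y$, $\Vp-Y$ and $V_1$ are multiples of $E$ which vanish on $\{\theta=0\}$. If $V_1(x)=0$, then $S_x=\{x\}$ and $\orb_x$ is the trajectory of $Y$ through $x$. Otherwise $S_x$ is the arc of the trajectory of $E$ on which $0<\theta<2\pi$. Since $[E,Y]=0$, we then have
\begin{equation}\label{leaves}
e^{t\Vp}S_x=e^{tY}S_x,\qquad X_t^{(x)}\in e^{tY}S_x,\qquad \orb_x=\bigcup_{t\in\R}e^{tY}S_x .
\end{equation}
Wherever $Y\neq0$ we have $Y(r-q)>0$. So $\theta$ and $r-q$, or one of them, are global coordinates on each orbit which is not a point, and [SA.2] follows. Along the diffusion $q$ does not increase and $r$ never exceeds the larger of $\frac14$ and its initial value. This gives [A.3].

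\step{Step 4: {\rm[A.6]} and {\rm[A.7]}.}
The set $M$ is forward invariant under $\Vp$. For $0<\theta<2\pi$ put $v=-\cot(\theta/2)$, so that $dv/d\theta=1/(1-\cos\theta)$. By \eqref{Vperp}, the flow of $\Vp$ in $M$ satisfies
\begin{equation}\label{flow}
\dot q=-q^4,\qquad \dot v=\sigma q\,(1+qv),\qquad\text{where }\ \sigma=\frac{\omega}{1+qA^2}\in\big[\tfrac12,1\big].
\end{equation}
Thus $q\to0$ and $\int_0^\infty q\,dt=\infty$. Moreover
\[
\frac{d}{dt}(qv)=q^2\big(\sigma(1+qv)-q\cdot qv\big)
\]
is positive when $qv=-1$, and negative when $qv=-R$ with $R\ge2$. Hence
\begin{equation}\label{barriers}
\{qv\ge-1\}\ \text{ and }\ \{qv\le-R\},\ R\ge2,\ \text{ are forward invariant.}
\end{equation}
If $qv<-1$ for all times, then $v\to-\infty$. Otherwise $v$ is eventually non-decreasing. A finite limit would force $\dot v\ge q/4$ for large $t$, which is impossible, so $v\to+\infty$. In both cases $e^{i\theta}\to1$. The set $\{\theta=0\}$ is invariant, so every trajectory in $M$ converges to $\bx$.

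Now $\overline{S_{x_0}}\subset M$, and $V_1(\bx)=\Vp(\bx)=0$. By \eqref{leaves}, $\W\equiv\bx$ on $\overline{S_{x_0}}\cup\orb_{x_0}\cup S_{\bx}$, where $S_{\bx}=\{\bx\}$. This proves [A.6], [A.7] and $x_0\in\cI_0(\bx)$.

\step{Step 5: {\rm[A.4]}, and failure of convergence.}
Start the diffusion at any $z\in S_{x_0}$. On $\{r=1\}$ we have $d\theta_t=\sin\theta_t\,dt+\sqrt2(1-\cos\theta_t)\circ dB_t$. So $v_t=v(X_t)$ is the Ornstein--Uhlenbeck process
\[
dv_t=-v_t\,dt+\sqrt2\,dB_t .
\]
Given $\varepsilon>0$, choose $R\ge2$ with $\mathbb P(|v_t|\le R)\ge1-\varepsilon$ for all $t$. By \eqref{leaves}, $\cZ_t\in S_{x_0}$, and the flow \eqref{flow} carries $\cZ_t$ to $X_t$. If $v(\cZ_t)>R$, then $v_t>R$, because $v$ increases where it is positive. If $v(\cZ_t)<-R/q(x_0)$, then $v_t<-R$ by \eqref{barriers}. So, with probability at least $1-\varepsilon$, $\cZ_t$ lies in the compact arc $\{-R/q(x_0)\le v\le R\}$ of $S_{x_0}$. This is [A.4].

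Finally, $v_t$ converges in law to a standard Gaussian variable, whereas convergence of $X_t$ to $\bx$ would force $|v_t|\to\infty$ in probability. \qed

\begin{note}
It would not help to impose Hypothesis \ref{hyp} at every point of $\cI_0(\bx)$. In the example, if $x\in\cI_0(\bx)$ and $x\neq\bx$, then $e^{T\Vp}\overline{S_x}\subset M$ for some $T$, which gives [A.6] and [A.7]. If $V_1(x)=0$, then $\cZ_t$ is constant. Otherwise [A.4] follows from Step 5 for $t\ge T$, and from the continuity of the paths for $t\le T$. Nor would a larger constant in \eqref{OAC} help: multiplying $V_0$ by any $\lambda_0>0$ leaves the argument unchanged.
\end{note}

\end{document}
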